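# Slotted Ranking for Online Scheduling of Equal-Length Weighted Jobs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online throughput maximization for weighted jobs of equal length with arbitrary release times and deadlines. The scheduler may abort a job and restart it later from scratch. The best competitive ratio known for one machine is 3, due to Fung, Poon and Zheng. We give a randomized algorithm with ratio 8/3. The guarantee holds even against an offline optimum that may preempt and resume jobs, so it also improves the known ratio in the preempt-resume model.

The algorithm randomizes between two fixed periodic timetables and selects jobs by randomly perturbed weights. One timetable serves urgent jobs but leaves every second period in reserve. The other uses every period but can miss urgent jobs. We show that the second makes up for what the first loses. For $m\ge2$ identical machines we obtain the ratio $2/(1-e^{-m/\lceil m/2\rceil})$, which is below 2.314 for even $m$.

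## 1. Introduction

A server that transmits packets or pages of a fixed size faces two recurring decisions. When a valuable request arrives in mid-transmission, it must decide whether to discard the work done so far. When several requests are waiting, it must decide between the most valuable and the most urgent. Each decision is fairly well understood in isolation. This paper concerns the model in which both occur.

We first define the problem of equal-length scheduling with restarts (ESR). There is one machine and a finite set of jobs, each of processing time 1. Job $j$ has a real release time $r_j\ge0$, a real deadline $d_j\ge r_j+1$ and a weight $w_j>0$. The scheduler learns of $j$, together with $d_j$ and $w_j$, at time $r_j$. It earns $w_j$ if it processes $j$ without interruption for one unit of time inside $[r_j,d_j]$, and it can earn this reward only once. A running job may be aborted at any moment and started again later, but the work done on it is lost.

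The input is fixed in advance by an oblivious adversary. An algorithm is *$c$-competitive* if, on every input,

$$\mathrm{OPT}\le c\cdot \mathbb E[\mathrm{ALG}],$$

where ALG is the weight that the algorithm earns. We take OPT to be the largest weight of a set of jobs that can be completed offline *with preemption and free resumption*. This is at least the usual benchmark for ESR, which is the best non-preemptive schedule. An algorithm that uses restarts is also a valid algorithm when resumption is allowed. Our upper bounds therefore hold in both models.

ESR contains two classical problems. If $d_j=r_j+1$ for all $j$, it is online selection of equal-length weighted intervals, for which the randomized ratio 2 is achievable [10]. If all release times and deadlines are integers, it is packet scheduling with deadlines, for which $e/(e-1)$ is achievable [3]. For the general problem, Fung, Poon and Zheng [10] gave a 3-competitive randomized algorithm, and to our knowledge this bound has not been improved. Our main result improves it.

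**Theorem 1.** *There is a randomized algorithm for ESR (Algorithm 1) with competitive ratio $8/3$.*

**Lower bound for ESR.** Epstein and Levin [8] showed that no randomized algorithm beats $1+\ln2\approx1.693$ on equal-length intervals. An interrupted interval cannot be completed, so this bound holds with restarts and with resumption. Theorem 1 narrows the gap but does not close it, and we do not claim that $8/3$ is optimal.

### 1.1. Previous Work

For equal-length intervals, Woeginger [13] showed that the optimal deterministic ratio is 4. For equal-length jobs with restarts, Zheng et al. [14] gave a deterministic ratio of 4.56, in the more general broadcast model. With resumption, Dürr, Jeż and Nguyen [7] gave a deterministic ratio of 5, later improved to 4.24 by Nguyen [12]. They also asked how much randomization can help when jobs are not tight. For unit weights, Chrobak et al. [4] showed that restarts allow a deterministic ratio of $3/2$.

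The closest work is that of Fung, Poon and Zheng [10]. Their algorithm cuts time into unit slots and flips a coin to choose the odd or the even slots. In each chosen slot it starts the heaviest available job, restarting whenever a heavier one arrives, and it uses the following slot to finish. We take this alternating timetable from them. Fung, Poon and Yung [9] use alternating groups of machines for intervals on parallel machines, and we do the same in Section 4. The 3-competitive algorithm remains the basis of recent work on random-order inputs [2].

Our selection rule comes from online matching. Aggarwal et al. [1] extended the Ranking algorithm of Karp, Vazirani and Vazirani [11] to vertex weights by perturbing the weights at random. Devanur, Jain and Kleinberg [5] analyzed this rule by splitting the gain of each match between its two endpoints. Lemma 3 below is their argument, with a parameter added to allow fractional shares. Devanur et al. [6] applied vertex-weighted matching to unit jobs with integer release times.

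What is new here is the combination of two timetables, and the assignment argument (Lemmas 4–7) showing that their guarantees are complementary.

### 1.2. Significance of Arbitrary Release Times and Deadlines

In packet scheduling, arrivals are synchronized with the machine, so no work is ever discarded. In interval selection, each job has a single opportunity, so no job is ever run too early. Neither simplification is available when requests arrive asynchronously and differ in urgency.

The two difficulties also call for opposite remedies. To protect against an urgent arrival, a scheduler should keep time in reserve. To clear a backlog of flexible jobs, it should work without pause. Our analysis finds a division between these two uses of time that works for every input.

## 2. The Slotted Ranking Algorithm

For an integer $k$, *slot* $k$ is the interval $[k,k+1)$. For a job $j$, define

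$$f_j=\lfloor r_j\rfloor,\qquad \ell_j=\lfloor d_j-1\rfloor,\qquad S_j=\{f_j,f_j+1,\dots,\ell_j\}.$$

We call $S_j$ the *span* of $j$. It is the set of slots in which $j$ can be started. If $k\in S_j$, then $\max\{r_j,k\}$ is a feasible start time and lies in slot $k$.

Each job receives a *bid* $b_j$ when it is released. The *plain* bid is $b_j=w_j$. For $\kappa>0$, the *$\kappa$-perturbed* bid is

$$b_j=w_j\left(1-e^{(y_j-1)/\kappa}\right),$$

where the rank $y_j$ is uniform on $[0,1]$ and independent of all other random choices. Ties between bids are broken by order of arrival.

---

**Algorithm 1: Slotted Ranking (SR)**

Choose a mode: *Even* with probability $3/8$, *Odd* with probability $3/8$, and *Grid* with probability $1/4$.

**Even or Odd mode.** The *rounds* are the slots of the chosen parity.

1. When $j$ is released, let $R_j$ be the set of rounds in $S_j$. Give $j$ the plain bid if $|R_j|=1$, and a $1$-perturbed bid otherwise.
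2. Throughout round $k$, run the job with the highest bid among the released jobs that have $k\in R_j$ and were not completed before time $k$. Abort it if such a job with a higher bid is released during the round.
3. At time $k+1$, let the running job, if any, finish. Start nothing before time $k+2$.

**Grid mode.** The *rounds* are the integer times.

1. When $j$ is released, let $R_j=\{f_j+1,\dots,\ell_j\}$. Give $j$ a $(3/4)$-perturbed bid.
2. At time $k$, start the job with the highest bid among the uncompleted jobs with $k\in R_j$, if there is one. Run it to completion.

---

We refer to Even and Odd together as the *alternating modes*. The set $R_j$ may be empty, in which case $j$ is never started.

### 2.1. Intuition Behind the Bids and the Two Timetables

An alternating mode sees a tight job with probability $1/2$. The further loss in [10] comes from spending a round on a job that could have waited.

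**Example 2.1.** Let job $X$ have window $[0,3]$ and weight $1+\varepsilon$. Let jobs $Y$ and $Z$ have weight 1 and windows $[0,1]$ and $[1,2]$. The optimum runs $Y,Z,X$. If all bids are plain, both alternating modes complete only $X$, and the ratio approaches 3. In the Even mode of SR, job $X$ has two rounds, so its bid is at most $(1-1/e)(1+\varepsilon)$. For small $\varepsilon$, this mode completes $Y$ and then $X$.

Perturbation alone is not enough for our analysis. The alternating modes secure half the weight of a job with a plain bid, but only a fraction $(1-1/e)/2<1/3$ for a job with a perturbed bid. However, a job is perturbed only if its span has at least three slots. Its window then contains at least two integer start times, so the Grid mode can serve it.

The remaining obstacle is that the optimum is not aligned with the grid.

**Example 2.2.** Four jobs have the window $[1/2,\,9/2]$. The optimum completes all four. The Grid mode has only the start times $1$, $2$ and $3$.

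We will show that this is the worst case. Every job of the optimum that needs help from the Grid mode can be given $3/4$ of a round. This is why the Grid mode uses $\kappa=3/4$.

## 3. Analysis of Slotted Ranking

Fix a mode. Consider the following *round process*. The rounds are taken in order, and round $k$ is *won* by the job with the highest bid among those that have $k\in R_j$ and have not won before. If there is no such job, the round has no winner.

**Lemma 1.** *In every mode, SR completes exactly the winners of the round process, and each of them meets its deadline.*

*Proof.* In the Grid mode, $k\in R_j$ implies $r_j<k\le d_j-1$. Every job started at time $k$ finishes at time $k+1$, so the claim is immediate.

In an alternating mode, assume that the claim holds before round $k$ and that the machine is free at time $k$. Every job with $k\in R_j$ is released before time $k+1$. Hence the winner $j$ is started at time $\max\{r_j,k\}\le d_j-1$ and is never aborted. It finishes before time $k+2$, so the machine is free for the next round. Any other job started in the round is aborted before time $k+1$ and is not completed in this round. The claim follows by induction. ∎

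**Gain splitting.** Let $v_k$ be the winning bid of round $k$, with $v_k=0$ if there is no winner. Let $u_j=w_j-b_j$ if $j$ wins some round, and $u_j=0$ otherwise. All these quantities are nonnegative.

A *share assignment* is a family of numbers $x_{jk}\ge0$, for $k\in R_j$, such that

$$\sum_j x_{jk}\le1\qquad\text{for every round }k.$$

The *share* of job $j$ is $\sigma_j=\sum_k x_{jk}$. Share assignments appear only in the analysis. They may depend on the whole input and on the mode, but not on the ranks. Until the proof of Theorem 1, expectations are over the ranks.

**Lemma 2.** *For every share assignment, the expected weight of the winners is at least*

$$\sum_j \mathbb E\Big[u_j+\sum_{k\in R_j}x_{jk}v_k\Big].$$

*Proof.* The weight of the winners equals $\sum_j u_j+\sum_k v_k$. In the displayed sum, each $u_j$ has coefficient 1 and each $v_k$ has coefficient at most 1. ∎

The next lemma bounds the contribution of a single job. It is the standard threshold argument for Ranking, and its proof is in Appendix A.

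**Lemma 3.** *Fix a share assignment and a job $j$.*

*(a) If $|R_j|=1$ and $j$ has the plain bid, then*

$$u_j+\sum_k x_{jk}v_k\ge\sigma_jw_j.$$

*(b) If $j$ has a $\kappa$-perturbed bid and $\sigma_j\le\kappa$, then*

$$\mathbb E\Big[u_j+\sum_k x_{jk}v_k\Big]\ge\sigma_j\left(1-e^{-1/\kappa}\right)w_j.$$

It remains to construct good share assignments. We use the following form of Hall's theorem, which is also justified in Appendix A. Here an *interval* is a finite set of consecutive integers.

**Interval condition.** Let $J$ be a finite set, let $N_j$ be a nonempty interval for each $j\in J$, and let $\sigma>0$. Suppose that

$$\sigma\cdot\big|\{j\in J:N_j\subseteq I\}\big|\le|I|\qquad\text{for every interval }I.\tag{1}$$

Then there are numbers $x_{jk}\ge0$, for $k\in N_j$, with $\sum_kx_{jk}=\sigma$ for every $j$ and $\sum_jx_{jk}\le1$ for every $k$. If $\sigma=1$, they can be chosen in $\{0,1\}$.

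The following lemma is the only place where we use the feasibility of the optimal schedule.

**Lemma 4.** *Let $O$ be a set of jobs that can be completed on one machine with preemption and resumption. Then there are distinct integers $k(j)\in S_j$, for $j\in O$.*

*Proof.* We verify (1) with $N_j=S_j$ and $\sigma=1$. Let $I=\{a,\dots,b\}$, and suppose that $n\ge1$ jobs of $O$ have $S_j\subseteq I$. Each of them has $r_j\ge a$ and $d_j<b+2$. They are therefore all processed within a time interval of length strictly less than $b-a+2$. Thus $n<b-a+2$, which gives $n\le|I|$. ∎

Fix an optimal set $O$ and integers $k(j)$ as in Lemma 4. Partition $O$ into

$$O_1=\{j\in O:\ k(j)-2\notin S_j\text{ and }k(j)+2\notin S_j\},\qquad O_2=O\setminus O_1.$$

We write $w(\cdot)$ for total weight, so that $\mathrm{OPT}=w(O_1)+w(O_2)$. Let $W_{\rm even}$, $W_{\rm odd}$ and $W_{\rm grid}$ be the expected weights earned in the three modes.

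**Lemma 5.** $\;W_{\rm even}+W_{\rm odd}\ge w(O_1)+(1-1/e)\,w(O_2).$

*Proof.* Fix an alternating mode. For each $j\in O$ such that $k(j)$ has the parity of the mode, set $x_{j,k(j)}=1$. Set all other entries to zero. This is a share assignment because the integers $k(j)$ are distinct.

Consider a job $j$ with share 1. If $j\in O_1$, then $k(j)$ is the only slot of its parity in the interval $S_j$. So $j$ has the plain bid, and Lemma 3(a) gives a contribution of at least $w_j$. If $j\in O_2$, then $|R_j|\ge2$. So $j$ has a 1-perturbed bid, and Lemma 3(b) gives at least $(1-1/e)w_j$.

Every job of $O$ has share 1 in exactly one of the two modes. Apply Lemmas 1 and 2 to each mode and add the results. ∎

We now turn to the Grid mode. Its rounds lie between the slots, and a set of $g+1$ consecutive slots has only $g$ rounds in its interior. The next lemma shows that this costs the jobs of $O_2$ at most a quarter of their share. The position of $k(j)$ within the span is what handles the case $g=2$.

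**Lemma 6.** *In the Grid mode, there is a share assignment in which every job of $O_2$ has share $3/4$.*

*Proof.* Every $j\in O_2$ has $|S_j|\ge3$, so $R_j$ is an interval with $|R_j|\ge2$. We verify (1) with $J=O_2$, $N_j=R_j$ and $\sigma=3/4$.

Let $I=\{a+1,\dots,a+g\}$, and let $n$ be the number of jobs $j\in O_2$ with $R_j\subseteq I$. Each such job has $S_j\subseteq\{a,\dots,a+g\}$. Since the integers $k(j)$ are distinct, $n\le g+1$.

**Case I: $g=1$.** No $R_j$ fits in $I$, so $n=0$.

**Case II: $g=2$.** Each job counted has $S_j=\{a,a+1,a+2\}$. It belongs to $O_2$, so $k(j)\ne a+1$. Hence $n\le2$ and $\tfrac34n\le g$.

**Case III: $g\ge3$.** Here $\tfrac34n\le\tfrac34(g+1)\le g$. ∎

**Lemma 7.** $\;W_{\rm grid}\ge\tfrac34\left(1-e^{-4/3}\right)w(O_2).$

*Proof.* Take the share assignment of Lemma 6. Apply Lemma 3(b), with $\sigma_j=\kappa=3/4$, to each $j\in O_2$. The other jobs make nonnegative contributions, so Lemmas 1 and 2 give the claim. ∎

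*Proof of Theorem 1.* Averaging over the mode and using Lemmas 5 and 7,

$$
\begin{aligned}
\mathbb E[\mathrm{SR}]&=\tfrac38\,(W_{\rm even}+W_{\rm odd})+\tfrac14\,W_{\rm grid}\\
&\ge\tfrac38\,w(O_1)+\tfrac38\left(1-\frac1e+\frac{1-e^{-4/3}}2\right)w(O_2).
\end{aligned}
$$

The expression in parentheses is at least 1 exactly when

$$e^{-4/3}+\frac2e\le1.$$

From $e>2.718$ we get $2/e<0.7359$. We also get $e^4>54.5>3.79^3$, and hence $e^{-4/3}<1/3.79<0.2639$. The two bounds sum to less than 1. Therefore

$$\mathbb E[\mathrm{SR}]\ge\tfrac38\big(w(O_1)+w(O_2)\big)=\tfrac38\,\mathrm{OPT}.\qquad∎$$

## 4. Slotted Ranking for Parallel Machines

Suppose now that there are $m\ge2$ identical machines. A job runs on at most one machine at a time, and an aborted job may be restarted on any machine. The benchmark may preempt and resume jobs, but it processes each job on a single machine. In particular, it is at least the best non-preemptive schedule on $m$ machines.

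With several machines, the odd and even slots can both be served in the same run. Every job then has a round in every slot of its span, and the Grid mode is no longer needed.

---

**Algorithm 2: Parallel Slotted Ranking**

1. Split the machines into groups of sizes $\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. Assign one group, chosen uniformly at random, to the even slots, and the other to the odd slots. Let $c_k$ be the size of the group assigned to slot $k$.
2. Give every job a $\kappa$-perturbed bid, where $\kappa=\lceil m/2\rceil/m$.
3. Throughout slot $k$, its group runs the $c_k$ jobs with the highest bids among the released jobs that have $k\in S_j$ and were not selected in an earlier slot. If there are fewer than $c_k$ such jobs, it runs all of them. A new job that enters this set takes an idle machine of the group if there is one. Otherwise it replaces the job with the lowest bid.
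4. The jobs that the group is running just before time $k+1$ are *selected*. They are run to completion.

---

**Theorem 2.** *For every $m\ge2$, Algorithm 2 has competitive ratio*

$$\frac{2}{1-e^{-m/\lceil m/2\rceil}}.$$

*This is $2/(1-e^{-2})<2.314$ for even $m$, and it is less than $2.575$ for every $m\ge2$.*

*Proof.* A job selected in slot $k$ is started at time $\max\{r_j,k\}$. It therefore meets its deadline and finishes before time $k+2$, when its group is next needed.

Fix the assignment of groups to parities. Represent slot $k$ by $c_k$ consecutive rounds, and let $R_j$ consist of all rounds of all slots in $S_j$. The selected jobs are exactly the winners of this round process. Lemmas 2 and 3 hold for any round process, so they apply here.

Let $O$ be an optimal set. Apply Lemma 4 to the jobs of each machine separately. This gives slots $k(j)\in S_j$, for $j\in O$, such that each slot is used by at most $m$ jobs. Give job $j$ a fraction $1/m$ of each round of slot $k(j)$. This is a share assignment, and $\sigma_j=c_{k(j)}/m\le\kappa$.

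By Lemmas 2 and 3(b), the expected weight earned is at least

$$\left(1-e^{-1/\kappa}\right)\sum_{j\in O}\frac{c_{k(j)}}m\,w_j.$$

Over the random assignment of groups, $\mathbb E[c_k]=m/2$ for every $k$. The expected weight earned is therefore at least $\tfrac12(1-e^{-1/\kappa})\,\mathrm{OPT}$. Finally, $1/\kappa=2$ for even $m$, and $1/\kappa\ge3/2$ for all $m\ge2$. ∎

## 5. Conclusion

We improved the randomized competitive ratio for equal-length weighted jobs on one machine from 3 to $8/3$, in both the restart and the preempt-resume models. The proof divides the jobs of an optimal schedule into two classes. An alternating timetable secures half the weight of the first class. Its shortfall on the second class is repaid by a timetable that runs without pause. On parallel machines the two alternating timetables can run together, which gives a smaller ratio.

The optimal ratio on one machine remains open, and lies between $1+\ln2$ and $8/3$. Our timetables are fixed before any job arrives. Even if Lemma 6 gave every job a full share, mixing them as we do would yield only $2+1/(e-1)\approx2.582$. A natural next step is to let the timetable react to the input, for example by using a reserved slot whenever the preceding job finishes early.

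## Appendix A. Missing Proofs

*Proof of Lemma 3.*

*Part (a).* Let $R_j=\{k\}$. Job $j$ cannot have won before round $k$, so it competes in that round and $v_k\ge b_j=w_j$. Since $x_{jk}=\sigma_j$ and $u_j\ge0$, the claim follows.

*Part (b).* The case $\sigma_j=0$ is trivial, so assume $\sigma_j>0$. Fix a round $k\in R_j$ and the bids of all jobs other than $j$. Run the round process with $j$ deleted, and let $\theta$ be its winning bid in round $k$, with $\theta=0$ if there is no winner. The value $\theta$ does not depend on $y_j$. We make two observations about the actual run.

First, $v_k\ge\theta$ for every value of $y_j$. Let $A$ and $A'$ be the sets of jobs that have not yet won in the actual run and in the run without $j$, respectively. We claim that $A'\subseteq A$ before every round. This holds initially. Suppose that it holds before some round, and that the actual winner $i$ of that round lies in $A'$. Then $i$ also has the highest eligible bid in the smaller set $A'$, so it is removed from both sets. If the actual winner lies outside $A'$, or if there is none, the inclusion is clearly preserved. In round $k$, the actual run thus chooses from a superset of the candidates of the other run, and $v_k\ge\theta$.

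Second, if $b_j>\theta$, then $j$ wins some round. Indeed, the two runs have the same winners until $j$ wins. If $j$ has not won before round $k$, then its best competitor in that round bids $\theta$, or there is no competitor. In either case $j$ wins round $k$.

Write $g(y)=e^{(y-1)/\kappa}$, so that $b_j=w_j(1-g(y_j))$. This bid is continuous and decreasing in $y_j$, and it vanishes at $y_j=1$. Let $z$ be the smallest $y\in[0,1]$ with $w_j(1-g(y))\le\theta$. By the second observation, $j$ wins whenever $y_j<z$, and then $u_j=w_jg(y_j)$. Hence

$$\mathbb E_{y_j}[u_j]\ge w_j\int_0^zg(y)\,dy=\kappa\,w_j\big(g(z)-g(0)\big)\ge\sigma_jw_j\big(g(z)-g(0)\big).$$

By the first observation, $v_k\ge\theta\ge w_j(1-g(z))$. Combining the two bounds and averaging over the other bids gives

$$\mathbb E[u_j+\sigma_jv_k]\ge\sigma_jw_j\big(1-g(0)\big)=\sigma_j\left(1-e^{-1/\kappa}\right)w_j.$$

This holds for every $k\in R_j$. Multiply by $x_{jk}/\sigma_j$ and sum over $k$ to obtain the claim. ∎

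*Proof of the interval condition.* Let $J'\subseteq J$ and $N(J')=\bigcup_{j\in J'}N_j$. The set $N(J')$ is a disjoint union of maximal intervals, and each $N_j$ with $j\in J'$ lies in exactly one of them. Summing (1) over these intervals gives $\sigma|J'|\le|N(J')|$.

Form a network with an arc of capacity $\sigma$ from the source to each $j\in J$, an arc of infinite capacity from $j$ to each $k\in N_j$, and an arc of capacity 1 from each $k$ to the sink. The inequality above shows that every cut has capacity at least $\sigma|J|$. A maximum flow therefore saturates all source arcs, and its values on the middle arcs are the required $x_{jk}$. If $\sigma=1$, the flow can be chosen integral. ∎
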